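\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{cite}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}^{0}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}_{\lambda,\mu}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

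\title[Gradient asymptotics for rigid $C^{1,\gamma}$-inclusions]{Gradient asymptotics for the Lam\'{e} systems with two rigid $C^{1,\gamma}$-inclusions: arbitrary contact sets and optimal remainders}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the Lam\'{e} system in $\R^{d}$, $d\geq2$, between two nearly touching rigid $C^{1,\gamma}$-inclusions, without assuming convexity, symmetry or a power law for the gap. We prove that the gradient blows up if and only if the contact set has measure zero and a vector of blow-up factors is nonzero, and that this vector takes every value as the boundary data vary. For $\gamma>1/5$ we obtain an asymptotic formula and the optimal pointwise rate for every gap profile. In the setting of Hao and Zhao, and for all $0<\gamma<1$, we obtain a formula whose relative error is $\ep^{\gamma}$ up to a bounded term, and we show that this error is attained.
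\end{abstract}

\maketitle

\section{Introduction and principal results}

\subsection{Background}
This paper concerns the stress in an elastic matrix between two rigid inclusions with $C^{1,\gamma}$ boundaries, as the width $\ep$ of the gap between them goes to zero. The subject goes back to the computations of Babu\v{s}ka et al.\ \cite{BASL} on fiber composites. At finite contrast the gradient is bounded uniformly in $\ep$, by the theorems of Li and Vogelius \cite{LV} for equations and of Li and Nirenberg \cite{LN} for systems. For smooth strictly convex perfect conductors it can grow like $\ep^{-1/2}$, $|\ep\ln\ep|^{-1}$ and $\ep^{-1}$ when $d=2$, $d=3$ and $d\geq4$, see \cite{BLY}, and its leading term is described in \cite{KLY,LLY}. We refer to \cite{DY} for a recent survey.

For rigid, strictly convex $C^{2,\gamma}$-inclusions in an elastic matrix, Bao, Li and Li \cite{BLL15,BLL17} proved upper bounds of the same orders, and Li \cite{L} proved lower bounds when a blow-up factor does not vanish. Kang and Yu \cite{KY} described the planar stress by singular functions. Li and Xu \cite{LX} derived asymptotic formulas by means of a correction term, which Zhao \cite{Z} extended to other elliptic systems. Gaps of order $|x'|^{m}$ are treated in \cite{MZ,ZH}, and higher derivatives in \cite{DLTZ}. Hou, Ju and Li \cite{HJL} found that there is no blow-up between partially flat inclusions. Cavities and inclusions of finite stiffness with quadratic contact were recently studied by Li and Zhang \cite{LZ}.

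For $C^{1,\gamma}$-inclusions, Chen and Li \cite{CL} obtained gradient estimates and, under symmetry assumptions, an asymptotic formula. Dong and Xu \cite{DX} treated the scalar $p$-Laplace analogue, together with partially flat conductors. The closest work to ours is that of Hao and Zhao \cite[Theorems 1.1 and 1.5]{HZ}, who found the leading term of $\nabla u$ in every dimension. They assume that the gap profile is even in each variable and equal to $\tau|x'|^{1+\gamma}+O(|x'|^{1+\gamma+\sigma})$, and that $d(d+1)/2$ determinants depending on the boundary data are nonzero. Their relative errors are small powers of $\ep$.

This leaves three questions. What happens when the gap follows no power law? Can the nonvanishing hypothesis be satisfied? (The difficulty of checking it is pointed out in \cite[Remark 1.4]{HZ} and in \cite{ZH}.) What is the true size of the remainder? Theorem \ref{thmA} below addresses the first two, and Theorem \ref{thmB} the third.

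We now describe the setting. Let $d\geq2$, $0<\gamma<1$, and write $x=(x',x_{d})$. Let $D,D_{1}^{\ast},D_{2}\subset\R^{d}$ be bounded connected $C^{1,\gamma}$ domains with $D_{1}^{\ast}\cap D_{2}=\emptyset$ and $\overline{D_{1}^{\ast}\cup D_{2}}\subset D$. We assume throughout that there are $R,\kappa_{0}>0$ and $h_{1},h_{2}\in C^{1,\gamma}(\overline{B'_{2R}})$, with $h:=h_{1}-h_{2}\geq0$, such that:
\begin{itemize}
\item[(\textbf{G1})] the set $\{|x'|<2R,\ h_{2}-\kappa_{0}<x_{d}<h_{1}+\kappa_{0}\}$ is compactly contained in $D$, and within it $D_{1}^{\ast}$ is given by $x_{d}>h_{1}(x')$ and $D_{2}$ by $x_{d}<h_{2}(x')$;
\item[(\textbf{G2})] $\Sigma:=\{h=0\}$ is a nonempty subset of $B'_{R}$, and $\overline{D_{1}^{\ast}}\cap\overline{D_{2}}$ is the graph of $h_{1}$ over $\Sigma$.
\end{itemize}
The radius $R$ need not be small, and nothing else is assumed about the compact set $\Sigma$. Where stated, we also require that the inclusions have no holes:
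\begin{itemize}
\item[(\textbf{G3})] $D\setminus\overline{D_{1}^{\ast}}$ and $D\setminus\overline{D_{2}}$ are connected.
\end{itemize}
For $0<\ep\leq\ep_{0}$, with $\ep_{0}$ small, put
\begin{gather*}
D_{1}:=D_{1}^{\ast}+\ep e_{d},\qquad\Omega:=D\setminus\overline{D_{1}\cup D_{2}},\qquad\delta(x'):=\ep+h(x'),\\
\Omega_{t}(z'):=\{h_{2}(x')<x_{d}<\ep+h_{1}(x'),\ |x'-z'|<t\},\qquad\Omega_{t}:=\Omega_{t}(0').
\end{gather*}

The matrix has the elasticity tensor $C^{0}_{ijkl}=\lambda\delta_{ij}\delta_{kl}+\mu(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})$, where $\mu>0$ and $d\lambda+2\mu>0$. Let $e(u)=\frac12(\nabla u+(\nabla u)^{T})$ and $N=d(d+1)/2$. As a basis $\psi_{1},\dots,\psi_{N}$ of the rigid displacements we take $e_{1},\dots,e_{d}$, followed by $x_{k}e_{j}-x_{j}e_{k}$, $j<k$. For $X\in\R^{N}$ we write $\psi_{X}=\sum_{\alpha}X^{\alpha}\psi_{\alpha}$. Given $\varphi\in H^{1/2}(\partial D;\R^{d})$, let $u\in H^{1}(D;\R^{d})$ be the weak solution (see \cite{BLL15} and Section \ref{sec22}) of
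\begin{equation}\label{main}
\begin{cases}
\cL u:=\nabla\cdot(\bC e(u))=0&\text{in }\Omega,\\
e(u)=0&\text{in }D_{1}\cup D_{2},\\
\int_{\partial D_{i}}(\bC e(u))\nu\big|_{+}\cdot\psi_{\alpha}=0,&i=1,2,\ \alpha=1,\dots,N,\\
u=\varphi&\text{on }\partial D.
\end{cases}
\end{equation}
Here $\nu$ is the unit normal and $|_{+}$ is the limit from $\Omega$. The motions of the inclusions are described by the vectors $X_{\ep},Y_{\ep}\in\R^{N}$ defined by
\begin{equation}\label{XY}
u=\psi_{Y_{\ep}}\ \text{ in }D_{2},\qquad u=\psi_{Y_{\ep}}+\psi_{X_{\ep}}(\cdot-\ep e_{d})\ \text{ in }D_{1}.
\end{equation}

Finally, we fix a Keller-type Lipschitz function $\bar v:\R^{d}\to[0,1]$ which equals $1$ in $D_{1}$, vanishes in $D_{2}$ and outside $D$, and satisfies
\begin{equation}\label{vbar}
\bar v=\frac{x_{d}-h_{2}(x')}{\delta(x')}\ \text{ in }\Omega_{3R/2},\qquad|\nabla\bar v|\leq C\ \text{ in }\Omega\setminus\Omega_{R}.
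\end{equation}

\subsection{Main results}
Positive constants $C,c$, and the constants implicit in $O(\cdot)$ and in the two-sided comparison $\simeq$, depend only on $d,\gamma,\lambda,\mu$ and the touching configuration, unless we say otherwise. We abbreviate
\[
\|\varphi\|:=\|\varphi\|_{H^{1/2}(\partial D)},\qquad\theta:=\frac{\gamma}{1+\gamma},\qquad\text{so that }\ \theta<\gamma<2\theta<1.
\]
Our conventions are $(\nabla u)_{ij}=\partial_{j}u^{i}$ and $(a\otimes b)_{ij}=a_{i}b_{j}$. For $\xi\in\R^{d}$ let
\[
\bA(\xi):=\Big(\sum_{j,l}C^{0}_{ijkl}\xi_{j}\xi_{l}\Big)_{i,k}=\mu|\xi|^{2}\bI+(\lambda+\mu)\xi\otimes\xi.
\]
In $\Omega_{R}$ we use the following normals to the level sets of $\bar v$ and to the middle surface of the gap:
\[
n:=\delta\nabla\bar v=(-\nabla h_{2}-\bar v\nabla h,\,1),\qquad\bar n:=\big(-\tfrac12\nabla(h_{1}+h_{2}),\,1\big).
\]
Let $\bP(x')$ be the $d\times N$ matrix with $\bP(x')X=\psi_{X}(x',h_{1}(x'))$. The results are expressed by three explicit quantities:
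\begin{gather}
\cG[X](x):=\big(\bA(n)^{-1}\bA(\bar n)\,\bP X\big)\otimes\nabla\bar v,\qquad X\in\R^{N},\label{defG}\\
\bM_{\ep}:=\int_{B'_{R}}\frac{\bP^{T}\bA(\bar n)\bP}{\delta}\,dx',\qquad\Lambda_{\ep}(x'):=\frac{|\bP(x')\bM_{\ep}^{-1}|}{\delta(x')}.\label{defM}
\end{gather}
The $N\times N$ matrix $\bM_{\ep}$ is positive definite by Lemma \ref{geom}. Our first theorem deals with general gaps.

\begin{theorem}\label{thmA}
Assume {\rm(\textbf{G1})--(\textbf{G2})}, and let $u$ solve \eqref{main}. There is a bounded linear map $\cF:H^{1/2}(\partial D;\R^{d})\to\R^{N}$, independent of $\ep$, with the following properties.
\begin{itemize}
\item[(i)] If $\Sigma$ has $(d-1)$-dimensional measure $|\Sigma|=0$ and $\cF[\varphi]\neq0$, then $\|\nabla u\|_{L^{\infty}(\Omega_{R})}\to\infty$ as $\ep\to0$. In all other cases $\|\nabla u\|_{L^{\infty}(\Omega_{R})}\leq C\|\varphi\|$.
\item[(ii)] If {\rm(\textbf{G3})} holds, then for every ball $B$ centered on $\partial D$, the map $\cF$ sends the traces of $C_{c}^{\infty}(B;\R^{d})$ onto $\R^{N}$.
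\item[(iii)] Suppose that
\begin{equation}\label{S}
\gamma>\frac15\qquad\text{or}\qquad\int_{B'_{R}}h^{-\frac{1-\gamma}{1+\gamma}}\,dx'<\infty.
\end{equation}
Then there is an invertible matrix $\bT^{\ast}$, independent of $\ep$ and $\varphi$, such that in $\Omega_{R}$
\begin{equation}\label{formA}
\nabla u=\cG\big[\bM_{\ep}^{-1}\big(\bT^{\ast}\cF[\varphi]+o(1)\|\varphi\|\big)\big]+O(1)(1+\delta^{\gamma}\Lambda_{\ep})\|\varphi\|.
\end{equation}
Here $o(1)$ is a vector independent of $x$ which tends to zero with $\ep$, uniformly in $\varphi$.
\end{itemize}
\end{theorem}

Thus $\Lambda_{\ep}$ is the optimal rate at every point of the gap.

\begin{corollary}\label{corA}
Assume {\rm(\textbf{G1})--(\textbf{G3})} and \eqref{S}. Then $|\nabla u|\leq C(1+\Lambda_{\ep})\|\varphi\|$ in $\Omega_{R}$. There are smooth data $\varphi_{1},\dots,\varphi_{N}$, independent of $\ep$, whose solutions satisfy
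\[
\max_{1\leq\alpha\leq N}|\nabla u_{\alpha}(x)|\geq c\Lambda_{\ep}(x')-C\qquad\text{for all }x\in\Omega_{R}\text{ and all small }\ep.
\]
\end{corollary}

\begin{remark}
For $\gamma>1/5$, in particular for smooth inclusions, these statements allow several contact points, contact along a curve or a Cantor set, and contact of infinite order. As far as we know they are new in this generality even for smooth boundaries. We do not know whether \eqref{formA} holds when \eqref{S} fails. The proofs use only that $\bC$ is constant and satisfies \eqref{sym}, so all our results also hold for a homogeneous anisotropic matrix.
\end{remark}

The second theorem concerns the case
\begin{itemize}
\item[(\textbf{H})] $h_{i}(0')=0$ and $\nabla h_{i}(0')=0$ for $i=1,2$, and $h(x')\geq\tau_{1}|x'|^{1+\gamma}$ in $B'_{2R}$ for some $\tau_{1}>0$.
\end{itemize}
The hypotheses of \cite{HZ} imply (\textbf{G1}), (\textbf{G2}) and (\textbf{H}) once $R$ is small, and (\textbf{H}) implies \eqref{S} for every $\gamma$. Put
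\[
\rho_{\ep}:=\Big(\int_{-R}^{R}\frac{dx_{1}}{\delta}\Big)^{-1}\simeq\ep^{\theta}\ \text{ if }d=2,\qquad\rho_{\ep}:=1\ \text{ if }d\geq3.
\]

\begin{theorem}\label{thmB}
Assume {\rm(\textbf{G1})}, {\rm(\textbf{G2})} and {\rm(\textbf{H})}. There are a symmetric matrix $\bL^{\ast}$ and an invertible matrix $\bS^{\ast}$, independent of $\ep$ and $\varphi$, for which the following hold.
\begin{itemize}
\item[(i)] For every $\varphi$ and all small $\ep$, in $\Omega_{R}$,
\begin{equation}\label{formB}
\nabla u=\cG\big[(\bM_{\ep}+\bL^{\ast})^{-1}\cF[\varphi]\big]+O(1)\big(1+\rho_{\ep}\delta^{\gamma-1}\big)\|\varphi\|.
\end{equation}
\item[(ii)] As $\ep\to0$,
\[
\big(\rho_{\ep}^{-1}X_{\ep}^{1},\dots,\rho_{\ep}^{-1}X_{\ep}^{d},X_{\ep}^{d+1},\dots,X_{\ep}^{N}\big)\to\cK[\varphi]:=(\bS^{\ast})^{-1}\cF[\varphi].
\]
\item[(iii)] Suppose that $k:=(\cK^{1}[\varphi],\dots,\cK^{d}[\varphi])\neq0$. Then $\ep\rho_{\ep}^{-1}\nabla u\to k\otimes e_{d}$ uniformly in $\Omega_{\ep}=\Omega_{R}\cap\{|x'|<\ep\}$. Moreover, there is $c_{\varphi}>0$ such that for all small $\ep$ and every vector field $f$ on $\Omega_{\ep}$,
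\begin{equation}\label{opt}
\|\nabla u-f\otimes\nabla\bar v\|_{L^{\infty}(\Omega_{\ep})}\geq c_{\varphi}\,\rho_{\ep}\ep^{\gamma-1}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
Apart from a bounded term, the remainder in \eqref{formB} is at most $\ep^{\gamma}$ times the blow-up rate $\rho_{\ep}/\ep$. For $\gamma=1/2$ this factor is $\ep^{1/2}$ in every dimension. The relative errors in \cite[Theorems 1.1 and 1.5]{HZ} are then at best $\ep^{1/36}$ for $d=2$, $\ep^{1/72}$ for $d=3$ and $\ep^{1/24}$ for $d\geq4$. By \eqref{opt}, the order $\rho_{\ep}\ep^{\gamma-1}$ is attained for every pair of inclusions satisfying (\textbf{H}) as soon as $k\neq0$, and no other coefficient of $\nabla\bar v$ can lower it. In particular, when $k\neq0$ the remainder in \eqref{formB} is bounded if and only if $d=2$ and $\gamma\geq(\sqrt5-1)/2$.
\end{remark}

\begin{remark}
Like the blow-up factors of earlier works, $\cF$, $\bT^{\ast}$, $\bL^{\ast}$ and $\bS^{\ast}$ depend on the whole configuration and are not given in closed form. In \cite{HZ} the limits $\cK^{\alpha}[\varphi]$ appear, up to nonzero constant factors, as the determinants that are assumed not to vanish. Under (\textbf{G3}), Theorem \ref{thmA}(ii) shows that they can be prescribed arbitrarily. They are therefore all nonzero for $\varphi$ outside a union of $N$ closed hyperplanes.
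\end{remark}

We can also quantify the convergence in Theorem \ref{thmB}(ii). Set
\[
r_{\ep}:=\begin{cases}\ep^{\frac{d-2-\gamma}{1+\gamma}},&3\leq d<3+2\gamma,\\ \ep|\ln\ep|,&d=3+2\gamma,\\ \ep,&d>3+2\gamma,\end{cases}
\qquad\mathcal{M}_{\gamma,\tau}:=\int_{\R}\frac{dt}{1+\tau|t|^{1+\gamma}}.
\]

\begin{corollary}\label{corB}
Let the assumptions of Theorem \ref{thmB} hold.
\begin{itemize}
\item[(a)] If $d=2$, then $X_{\ep}^{3}=\cK^{3}[\varphi]+O(\ep^{\theta})\|\varphi\|$. If also $h=\tau|x_{1}|^{1+\gamma}+O(|x_{1}|^{1+\gamma+\sigma})$ with $\sigma>0$, then for $\alpha=1,2$,
\[
X_{\ep}^{\alpha}=\frac{\ep^{\theta}}{\mathcal{M}_{\gamma,\tau}}\Big(\cK^{\alpha}[\varphi]+O\big(\ep^{\frac{\sigma}{1+\gamma}}+\ep^{\theta}|\ln\ep|\big)\|\varphi\|\Big).
\]
\item[(b)] If $d\geq3$, then $|X_{\ep}-\cK[\varphi]|\leq Cr_{\ep}\|\varphi\|$. If in addition $d\leq3+2\gamma$ and $k\neq0$, then $|X_{\ep}-\cK[\varphi]|\geq c_{\varphi}r_{\ep}$ for small $\ep$.
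\end{itemize}
\end{corollary}

Several ingredients of the proofs come from earlier work. The decomposition of $u$ is a variant of that in \cite{BLL15,BLL17}, and we use the full linear system for the free constants, as in \cite{HZ}. To first order in the slopes, the factor $\bA(n)^{-1}\bA(\bar n)$ in \eqref{defG} reproduces the correction term of \cite{LX,Z}. That term cannot be differentiated when $h\in C^{1,\gamma}$, so we freeze it at each point. We then subtract a divergence-free affine field, where \cite{CL} subtracts a constant one. A weighted energy inequality in the manner of Agmon \cite{A} replaces the iteration of \cite{LLBY}. The main change is that we do not compare energies with those of the touching problem. We differentiate them in $\ep$ by Hadamard's classical method (see \cite{HP}), and in the derivative the first-order errors cancel. Theorem \ref{thmA}(ii) rests on duality and unique continuation; an argument of this kind is used for cavities in \cite{LZ}.

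Section \ref{sec2} contains the decomposition and the local expansion. In Section \ref{sec3} we deduce the main results from Theorem \ref{thmC}, which describes the linear system for $X_{\ep}$ and is proved in Section \ref{sec4}. Section \ref{sec5} treats an example with a logarithmic blow-up rate.

\section{Preliminary}\label{sec2}

\subsection{Properties of the elasticity tensor and of the gap}
With $(\cdot,\cdot)$ the Frobenius product, we have
\begin{equation}\label{sym}
C^{0}_{ijkl}=C^{0}_{klij}=C^{0}_{jikl},\qquad(\bC\Xi,\Xi)\geq c|\Xi|^{2}\ \text{ for symmetric matrices }\Xi.
\end{equation}
Since $\bA(\xi)a\cdot b=(\bC(a\otimes\xi),b\otimes\xi)$, it follows that $\bA(\xi)\simeq|\xi|^{2}\bI$. Hence
\begin{equation}\label{size}
|\cG[X]|\simeq\frac{|\bP X|}{\delta},\qquad\bM_{\ep}X\cdot X\simeq\int_{B'_{R}}\frac{|\bP X|^{2}}{\delta}\,dx'.
\end{equation}
We write
\[
\cE(v,w):=\int_{\Omega}(\bC e(v),e(w))\,dx=\int_{\Omega}(\bC\nabla v,\nabla w)\,dx.
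\]
The first Korn inequality gives $\int(\bC\nabla w,\nabla w)\geq c\int|\nabla w|^{2}$ for $w\in H^{1}_{0}$ of any open set. We also recall that distributional solutions of $\cL w=0$ are real analytic, because $\cL$ is elliptic with constant coefficients.

\begin{lemma}\label{geom}
{\rm(i)} For $x',z'\in B'_{R}$,
\[
|\nabla h(z')|\leq Ch(z')^{\theta},\qquad\delta(x')\leq C\big(\delta(z')+|x'-z'|^{1+\gamma}\big).
\]

{\rm(ii)} For $X\neq0$ and $t>0$, $|\{x'\in B'_{R}:|\bP X|\leq t|X|\}|\leq Ct$. Consequently $\bM_{\ep}\geq c\,\bI$, and $\int_{B'_{R}}|\bP X|^{-\kappa}dx'\leq C_{\kappa}|X|^{-\kappa}$ for $0<\kappa<1$.
\end{lemma}

\begin{proof}
(i) The first bound is an inequality of Glaeser type. Since $h\geq0$, Taylor's formula in the direction $-\nabla h(z')$ gives $t|\nabla h(z')|\leq h(z')+Ct^{1+\gamma}$ for $0<t\leq R$. Take $t=c\,h(z')^{1/(1+\gamma)}$, or let $t\to0$ if $h(z')=0$. The second bound follows from the first, Taylor's formula and Young's inequality $s^{\theta}t\leq s+t^{1+\gamma}$.

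(ii) Let $|X|=1$ and $\psi_{X}=a+Bx$, with $B$ antisymmetric. If $|B|$ is below a small constant, then $|\bP X|\geq c$ and the claim is clear. Otherwise the largest eigenvalue $b^{2}$ of $B^{T}B$ satisfies $b\geq c$. By antisymmetry its eigenspace has dimension at least two, so it contains a unit vector $\zeta=(\zeta',0)$. Then $\psi_{X}(x)\cdot B\zeta=a\cdot B\zeta+b^{2}x'\cdot\zeta'$ and $|B\zeta|=b$. Hence $|\bP X|\leq t$ confines $x'$ to a slab of width $2t/b$.
\end{proof}

\subsection{Solution decomposition}\label{sec22}
For $X\in\R^{N}$ and $g\in H^{1/2}(\partial D;\R^{d})$, let $v=v[X,g]\in H^{1}(\Omega;\R^{d})$ solve
\begin{equation}\label{bvp}
\begin{cases}
\cL v=0&\text{in }\Omega,\\
v=\psi_{X}(\cdot-\ep e_{d})&\text{on }\partial D_{1},\\
v=0&\text{on }\partial D_{2},\\
v=g&\text{on }\partial D.
\end{cases}
\end{equation}
Put $v_{X}=v[X,0]$, $w_{Y}=v[0,-\psi_{Y}]$ and $v_{\varphi}=v[0,\varphi]$. By \eqref{XY},
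\begin{equation}\label{dec}
u=\psi_{Y_{\ep}}+v[X_{\ep},\varphi-\psi_{Y_{\ep}}]=\psi_{Y_{\ep}}+v_{X_{\ep}}+w_{Y_{\ep}}+v_{\varphi}\qquad\text{in }\Omega.
\end{equation}
The weak form of the first and third lines of \eqref{main} is that $\cE(u,W)=0$ for every $W\in H^{1}_{0}(D;\R^{d})$ with $e(W)=0$ in $D_{1}\cup D_{2}$. For $X,Y\in\R^{N}$, one such function is
\begin{equation}\label{W}
W_{X,Y}:=\begin{cases}\psi_{Y}+v_{X}+w_{Y}&\text{in }\Omega,\\ \psi_{Y}+\psi_{X}(\cdot-\ep e_{d})&\text{in }D_{1},\\ \psi_{Y}&\text{in }D_{2}.\end{cases}
\end{equation}

\subsection{A general boundary value problem}
Let $\bar\delta:=\delta$ in $\Omega_{R}$ and $\bar\delta:=1$ in $\Omega\setminus\Omega_{R}$.

\begin{theorem}\label{local}
Assume {\rm(\textbf{G1})--(\textbf{G2})}, and let $v=v[X,g]$. Then
\begin{equation}\label{L2}
\|v\|_{L^{2}(\Omega)}+\|\bar\delta\nabla v\|_{L^{2}(\Omega)}\leq C(|X|+\|g\|),
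\end{equation}
and
\begin{equation}\label{pt}
|\nabla v-\cG[X]|\leq C\big(\delta^{\gamma-1}|\bP X|+|X|+\delta\|g\|\big)\qquad\text{in }\Omega_{R}.
\end{equation}
\end{theorem}

We need two lemmas. The first is the classical Schauder estimate up to the boundary for elliptic systems in divergence form; see \cite[Chapter 5]{GM}, and also \cite[Theorems 2.3 and 2.4]{CL}.

\begin{lemma}\label{schauder}
Let $\|f_{i}\|_{C^{1,\gamma}(B'_{1})}\leq K$ for $i=1,2$, let $f_{1}-f_{2}\geq1/2$, and let $Q_{r}=\{|y'|<r,\ f_{2}(y')<y_{d}<f_{1}(y')\}$. Suppose that $w\in H^{1}(Q_{1};\R^{d})$ vanishes on both graphs and $\nabla\cdot\bC(\nabla w+\Phi)=0$ in $Q_{1}$. Then
\[
\|\nabla w\|_{L^{\infty}(Q_{1/2})}\leq C(d,\gamma,\bC,K)\big(\|\nabla w\|_{L^{2}(Q_{1})}+\|\Phi\|_{C^{0,\gamma}(Q_{1})}\big).
\]
\end{lemma}

\begin{lemma}\label{weight}
There is $c_{0}>0$ with the following property. Let $\omega\in W^{1,\infty}(\Omega)$ satisfy $\inf\omega>0$ and $\bar\delta|\nabla\ln\omega|\leq c_{0}$. If $w\in H^{1}_{0}(\Omega;\R^{d})$ and $\nabla\cdot\bC(\nabla w+\Phi)=0$ in $\Omega$, then
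\[
\|\omega w/\bar\delta\|_{L^{2}(\Omega)}+\|\omega\nabla w\|_{L^{2}(\Omega)}\leq C\|\omega\Phi\|_{L^{2}(\Omega)}.
\]
\end{lemma}

\begin{proof}
Let $V=\omega w$ and $Z=V\otimes\nabla\ln\omega$. The Poincar\'{e} inequality on the vertical segments of $\Omega_{R}$, and in $D$ for the extension by zero, gives $\|V/\bar\delta\|_{L^{2}}\leq C\|\nabla V\|_{L^{2}}$. Hence $\|Z\|_{L^{2}}\leq Cc_{0}\|\nabla V\|_{L^{2}}$. We have $\omega\nabla w=\nabla V-Z$ and $\nabla(\omega^{2}w)=\omega(\nabla V+Z)$. Testing the equation with $\omega^{2}w$ therefore gives
\[
\int_{\Omega}(\bC\nabla V,\nabla V)-\int_{\Omega}(\bC Z,Z)=-\int_{\Omega}(\bC\omega\Phi,\nabla V+Z).
\]
For small $c_{0}$, Korn's inequality yields $\|\nabla V\|_{L^{2}}\leq C\|\omega\Phi\|_{L^{2}}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
{\bf Step 1. Proof of \eqref{L2}.}
Let $m=\min\{\bar\delta,\delta_{0}\}$, where $0<\delta_{0}<1$ is less than the minimum of $h$ on $|x'|=R$. Then $m\in W^{1,\infty}(\Omega)$, and $\bar\delta|\nabla\ln m|\leq C\delta_{0}^{\theta}$ by Lemma \ref{geom}(i). Fix $\delta_{0}$ so that this is at most $c_{0}/2$. Note that $m\simeq\bar\delta$.

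Let $\tilde g$ be an extension of $g$ with $\|\tilde g\|_{H^{1}(D)}\leq C\|g\|$, supported in a fixed collar of $\partial D$ that avoids $\overline{D_{1}\cup D_{2}\cup\Omega_{2R}}$. Put
\[
U_{0}=\bar v\,\psi_{X}(\cdot-\ep e_{d})+\tilde g.
\]
Since $m|\nabla\bar v|\leq C$, Lemma \ref{weight} with $w=v-U_{0}$, $\Phi=\nabla U_{0}$ and $\omega=m$ gives \eqref{L2}.

Now fix $z'\in B'_{R}$ and put $s=\delta(z')$. We prove \eqref{pt} on the segment $x'=z'$. Let $s_{0}$ be a small constant, fixed below. If $s\geq s_{0}$, apply Lemma \ref{schauder} to $v-U_{0}$ on a rescaled $\Omega_{r}(z')$, where $r$ is a small fixed multiple of $s_{0}$. With \eqref{L2} this gives $|\nabla v|\leq C(|X|+\|g\|)$ on the segment, which implies \eqref{pt}. From now on $s<s_{0}$.

{\bf Step 2. A frozen approximation.}
Set
\begin{gather*}
\hat z=(z',h_{2}(z')),\qquad y=(x-\hat z)/s,\qquad a=\bP(z')X,\\
n_{0}=(-\nabla h_{2}(z'),1),\qquad p=(\nabla h(z'),0),\qquad\ell=n_{0}\cdot y,\\
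\bA'=\frac{d}{dt}\bA(n_{0}+tp)\Big|_{t=0},\qquad q=\bA(n_{0})^{-1}\bA'a.
\end{gather*}
By Lemma \ref{geom}(i), $|p|\leq Cs^{\theta}$ and $|q|\leq Cs^{\theta}|a|$. Define
\[
U=U_{0}+\tfrac12\bar v(\bar v-1)q,\qquad P=\ell(1-p\cdot y)a+\tfrac12\ell(\ell-1)q.
\]
The function $U$ has the same boundary values as $v$. The quadratic polynomial $P$ satisfies $\cL P=s^{-2}(-\bA'a+\bA(n_{0})q)=0$. Therefore
\begin{equation}\label{eqw}
w:=v-U\in H^{1}_{0}(\Omega;\R^{d}),\qquad\nabla\cdot\bC(\nabla w+\Phi)=0,\qquad\Phi:=\nabla(U-P).
\end{equation}

We estimate $\Phi$ in $G:=\Omega_{s^{1-\theta/2}}(z')$. For small $s_{0}$ the point $z'$ is close to $\Sigma$, so $G\subset\Omega_{R}$. For $1\leq j\leq s^{-\theta/2}$, the set $\Omega_{js}(z')$ corresponds to a subset of a cylinder $\mathcal{C}_{j}=\{|y'|<j,\ |y_{d}|<Cj\}$. We write $f=\cO(t)$ if, in the variable $y$,
\[
\|f\|_{C^{1,\gamma}(\mathcal{C}_{j})}\leq Ct\,j^{M}\qquad\text{for all }1\leq j\leq s^{-\theta/2},
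\]
with some absolute exponent $M$. Clearly $\cO(t)\cO(t')=\cO(tt')$. By Taylor's formula,
\[
\frac{x_{d}-h_{2}(x')}{s}=\ell-r_{2}(y'),\qquad\frac{\delta(x')}{s}=1+p\cdot y+r(y'),
\]
where $r,r_{2}=\cO(s^{\gamma})$ and $|r|\leq Cs^{\gamma}|y'|^{1+\gamma}$. For small $s_{0}$ it follows that $1/2\leq\delta/s\leq2$ on these cylinders. Thus $\bar v$, extended to them by the formula in \eqref{vbar}, is $\cO(1)$. The identity $\bar v\,(1+p\cdot y+r)=\ell-r_{2}$ then gives
\begin{align*}
\bar v-\ell&=-(p\cdot y)\bar v-r_{2}-r\bar v=\cO(s^{\theta}),\\
\bar v-\ell(1-p\cdot y)&=-(p\cdot y)(\bar v-\ell)-r_{2}-r\bar v=\cO(s^{\gamma}),
\end{align*}
where we used $\theta<\gamma<2\theta$. The affine function $\psi_{X}(x-\ep e_{d})-a$ vanishes at $y=e_{d}$, so it is $\cO(s|X|)$. In $G$ we have
\[
U-P=\big(\bar v-\ell(1-p\cdot y)\big)a+\tfrac12(\bar v-\ell)(\bar v+\ell-1)q+\bar v\big(\psi_{X}(x-\ep e_{d})-a\big),
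\]
and the right side is $\cO(s^{\gamma}|a|+s|X|)$. Returning to $x$ and setting $K=s^{\gamma-1}|a|+|X|$, we obtain
\begin{equation}\label{Phi1}
|\Phi|\leq CK(1+|y'|)^{M}\ \text{ in }G,\qquad s^{\gamma}[\Phi]_{C^{0,\gamma}(\Omega_{s}(z'))}\leq CK.
\end{equation}
Since $|\nabla P|\leq Cs^{-2}|a|$ in $D$, we also have the rough global bound
\begin{equation}\label{Phi2}
\|m\Phi\|_{L^{2}(\Omega)}\leq Cs^{-2}(|X|+\|g\|).
\end{equation}

{\bf Step 3. Localization of the energy.}
Fix $\beta\geq M+d$ with $\beta\theta/2-3\geq d/2+1$, and let
\[
\omega(x)=\frac{m(x)}{s}\Big(1+\frac{\min\{|x-\hat z|,r_{0}\}}{Ls}\Big)^{-\beta}.
\]
If $r_{0}$ and $s_{0}$ are small, then $\Omega\cap B_{r_{0}}(\hat z)\subset\Omega_{R}$. In this set Lemma \ref{geom}(i) gives
\[
\bar\delta|\nabla\ln\omega|\leq\frac{c_{0}}{2}+C\beta\,\frac{s+|x-\hat z|^{1+\gamma}}{Ls+|x-\hat z|}\leq\frac{c_{0}}{2}+C\beta(L^{-1}+r_{0}^{\gamma}),
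\]
and elsewhere $\bar\delta|\nabla\ln\omega|\leq c_{0}/2$. Choose $L$ large and $r_{0}$ small so that Lemma \ref{weight} applies. Then fix $s_{0}$, requiring also $s_{0}^{1-\theta/2}\leq r_{0}$ and $2s_{0}\leq\delta_{0}$. With these choices,
\[
\omega\geq c\ \text{ in }\Omega_{s}(z'),\quad\ \omega\leq C(1+|y'|)^{-\beta}\ \text{ in }G,\quad\ \omega\leq Cms^{\beta\theta/2-1}\ \text{ in }\Omega\setminus G.
\]
The height of $G$ is at most $2s$. So Lemma \ref{weight} and \eqref{eqw}--\eqref{Phi2} give
\begin{equation}\label{locen}
\|\nabla w\|_{L^{2}(\Omega_{s}(z'))}\leq C\|\omega\Phi\|_{L^{2}(\Omega)}\leq Cs^{d/2}(K+s\|g\|).
\end{equation}

{\bf Step 4. Proof of \eqref{pt}.}
Apply Lemma \ref{schauder} to $s^{-1}w(\hat z+sy)$. By \eqref{Phi1} and \eqref{locen}, $|\nabla w|\leq C(K+s\|g\|)$ on the segment $x'=z'$. On this segment
\[
\nabla U=\big(a+(\bar v-\tfrac12)q\big)\otimes\nabla\bar v+O(|X|),\qquad n=n_{0}-\bar vp,\qquad\bar n=n_{0}-\tfrac12p.
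\]
Hence $\bA(\bar n)-\bA(n)=(\bar v-\frac12)\bA'+O(s^{2\theta})$, and
\[
\bA(n)^{-1}\bA(\bar n)a=a+(\bar v-\tfrac12)q+O(s^{2\theta}|a|).
\]
Since $2\theta>\gamma$, we conclude that $|\nabla U-\cG[X]|\leq CK$. This proves \eqref{pt}.
\end{proof}

\section{Proofs of Theorems \ref{thmA} and \ref{thmB}}\label{sec3}

In view of \eqref{dec} and Theorem \ref{local}, it remains to determine $X_{\ep}$. The information we need is the following.

\begin{theorem}\label{thmC}
Assume {\rm(\textbf{G1})--(\textbf{G2})}. There are symmetric $N\times N$ matrices $\bS_{\ep}$, independent of $\varphi$, and a bounded linear map $\cF$, independent of $\ep$, with these properties.
\begin{itemize}
\item[(a)] $\bS_{\ep}\geq c\,\bM_{\ep}$, $\ |X_{\ep}|+|Y_{\ep}|\leq C\|\varphi\|$, and
\begin{equation}\label{SX}
\bS_{\ep}X_{\ep}=\cF[\varphi]+O(\ep)\|\varphi\|.
\end{equation}
\item[(b)] $\bL_{\ep}:=\bS_{\ep}-\bM_{\ep}$ is differentiable in $\ep$, and for fixed $X\in\R^{N}$,
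\begin{equation}\label{dL}
\Big|\frac{d}{d\ep}\bL_{\ep}X\Big|\leq C\int_{B'_{R}}\big(\delta^{2\theta-2}|\bP X|+\delta^{\theta-1}|X|\big)\,dx'.
\end{equation}
\item[(c)] $\cF$ has the property stated in Theorem \ref{thmA}{\rm(ii)}.
\end{itemize}
\end{theorem}

We take this for granted until Section \ref{sec4}. From \eqref{dec}, \eqref{pt} and (a),
\begin{equation}\label{grad}
\nabla u=\cG[X_{\ep}]+O(1)\big(\delta^{\gamma-1}|\bP X_{\ep}|+\|\varphi\|\big)\qquad\text{in }\Omega_{R}.
\end{equation}
By \eqref{size}, the term $\delta^{\gamma-1}|\bP X_{\ep}|$ is absorbed by the leading term where $\delta$ is below a small constant. Elsewhere it is $O(\|\varphi\|)$. Thus
\begin{equation}\label{two}
c\,\frac{|\bP X_{\ep}|}{\delta}-C\|\varphi\|\leq|\nabla u|\leq C\frac{|\bP X_{\ep}|}{\delta}+C\|\varphi\|\qquad\text{in }\Omega_{R}.
\end{equation}
Next, since $1-t^{1-2\theta}\leq1-t$ on $[0,1]$, for $0<\ep<\eta\leq\ep_{0}$ we have
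\[
\int_{\ep}^{\eta}(t+h)^{2\theta-2}\,dt=\frac{\delta^{2\theta-1}-(\eta+h)^{2\theta-1}}{1-2\theta}\leq C\delta^{2\theta-1}\frac{\eta}{\eta+h}.
\]
Integrating \eqref{dL} therefore gives, with $\delta=\ep+h$ as always,
\begin{equation}\label{tail}
|(\bL_{\ep}-\bL_{\eta})X|\leq C\int_{B'_{R}}|\bP X|\,\delta^{2\theta-1}\frac{\eta}{\eta+h}\,dx'+C\eta^{\theta}|X|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmA}]
Part (ii) is Theorem \ref{thmC}(c).

{\bf Step 1. Proof of (i).}
If $\cF[\varphi]=0$, then \eqref{SX} gives $|X_{\ep}|\leq C\ep\|\varphi\|$. If $|\Sigma|>0$, then Lemma \ref{geom}(ii) gives $\int_{\Sigma}|\bP X|^{2}\geq c|X|^{2}$. Hence $\bS_{\ep}\geq c\ep^{-1}\bI$, and again $|X_{\ep}|\leq C\ep\|\varphi\|$. In both cases \eqref{two} shows that $|\nabla u|\leq C\|\varphi\|$.

Now let $|\Sigma|=0$, and suppose that $\|\nabla u\|_{L^{\infty}(\Omega_{R})}$ is bounded along a sequence $\ep\to0$. We must show that $\cF[\varphi]=0$. By \eqref{two}, $|\bP X_{\ep}|\leq K\delta$ along the sequence, for some constant $K$. Any limit point $X$ of $X_{\ep}$ thus satisfies
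\[
|\bP X|\leq Kh\leq CK|x'-x_{0}'|^{1+\gamma},\qquad\text{where }x_{0}'\in\Sigma.
\]
So $\psi_{X}$ vanishes at a contact point, and $\nabla\psi_{X}$ annihilates the tangent hyperplane there. An antisymmetric matrix of rank at most one is zero, so $X=0$. Hence $X_{\ep}\to0$ along the sequence. As $h>0$ almost everywhere, $\int|\bP X_{\ep}|/\delta\to0$ by bounded convergence. By \eqref{defM} and \eqref{tail} with $\eta=\ep_{0}$,
\[
|\bS_{\ep}X_{\ep}|\leq C\int_{B'_{R}}\frac{|\bP X_{\ep}|}{\delta}\,dx'+C|X_{\ep}|\to0.
\]
Now \eqref{SX} gives $\cF[\varphi]=0$.

{\bf Step 2. A uniform estimate.}
We claim that under \eqref{S},
\begin{equation}\label{unif}
\sup_{0<\ep<\eta}\Big(|(\bL_{\ep}-\bL_{\eta})\bM_{\ep}^{-1}|+|(\bL_{\ep}-\bL_{\eta})\bS_{\ep}^{-1}|\Big)\to0\qquad\text{as }\eta\to0.
\end{equation}
Let $X=\bM_{\ep}^{-1}F$ or $X=\bS_{\ep}^{-1}F$, with $|F|=1$. In both cases
\[
c|X|^{2}\leq\int_{B'_{R}}\frac{|\bP X|^{2}}{\delta}\,dx'\leq CF\cdot X\leq C|X|,
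\]
and in particular $|X|\leq C$. The second alternative in \eqref{S} says that $h^{2\theta-1}$ is integrable. Then the integral in \eqref{tail} is at most $C\int h^{2\theta-1}\eta/(\eta+h)$, which tends to zero by dominated convergence.

If instead $\gamma>1/5$, then $\theta>1/6$, and we can fix $\kappa$ with $\max\{\frac12,1-2\theta\}<\kappa<\frac23$. Then $0<\frac{2\kappa-1}{1-\kappa}<1$. H\"{o}lder's inequality and Lemma \ref{geom}(ii) give
\[
\int_{B'_{R}}\frac{|\bP X|}{\delta^{\kappa}}\leq\Big(\int_{B'_{R}}\frac{|\bP X|^{2}}{\delta}\Big)^{\kappa}\Big(\int_{B'_{R}}|\bP X|^{-\frac{2\kappa-1}{1-\kappa}}\Big)^{1-\kappa}\leq C|X|^{\kappa}|X|^{1-2\kappa}\leq C.
\]
Since $\delta\leq\eta+h$ and $0<\kappa+2\theta-1<1$, we also have $\delta^{2\theta-1}\eta/(\eta+h)\leq\delta^{-\kappa}\eta^{\kappa+2\theta-1}$. So the integral in \eqref{tail} is $O(\eta^{\kappa+2\theta-1})$. This proves \eqref{unif}.

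{\bf Step 3. Proof of (iii).}
As $\ep\downarrow0$ the positive matrices $\bM_{\ep}$ increase, so $\bM_{\ep}^{-1}$ converges. Write
\begin{align*}
\bS_{\ep}\bM_{\ep}^{-1}&=\bI+\bL_{\eta}\bM_{\ep}^{-1}+(\bL_{\ep}-\bL_{\eta})\bM_{\ep}^{-1},\\
\bM_{\ep}\bS_{\ep}^{-1}&=\bI-\bL_{\eta}\bS_{\ep}^{-1}-(\bL_{\ep}-\bL_{\eta})\bS_{\ep}^{-1}.
\end{align*}
By \eqref{unif}, the first line shows that $\bS_{\ep}\bM_{\ep}^{-1}$ is Cauchy as $\ep\to0$, and the second shows that its inverse stays bounded. Hence $\bM_{\ep}\bS_{\ep}^{-1}$ converges to an invertible matrix $\bT^{\ast}$. By \eqref{SX},
\begin{equation}\label{MX}
\bM_{\ep}X_{\ep}=\bT^{\ast}\cF[\varphi]+o(1)\|\varphi\|.
\end{equation}
In particular $|\bP X_{\ep}|\leq C\delta\Lambda_{\ep}\|\varphi\|$. Inserting both facts in \eqref{grad} gives \eqref{formA}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corA}]
The upper bound follows from \eqref{two} and \eqref{MX}. By Theorem \ref{thmA}(ii) there are smooth $\varphi_{\alpha}$ such that the vectors $\bT^{\ast}\cF[\varphi_{\alpha}]$ form the standard basis of $\R^{N}$. The matrix with columns $\bM_{\ep}X_{\ep}[\varphi_{\alpha}]$ then tends to $\bI$. So $\max_{\alpha}|\bP X_{\ep}[\varphi_{\alpha}]|\geq c|\bP\bM_{\ep}^{-1}|$ for small $\ep$, and \eqref{two} gives the lower bound.
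\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We may assume $\|\varphi\|=1$. Write $\pi X=(X^{1},\dots,X^{d})$. Under (\textbf{H}),
\[
h\simeq|x'|^{1+\gamma},\quad\ \delta^{\theta-1}\simeq\frac{1}{\ep^{1-\theta}+|x'|},\quad\ \bP X=\pi X+O(|x'||X|),\quad\ \bar n=e_{d}+O(|x'|^{\gamma}).
\]

{\bf Step 1. Proof of (i).}
The right side of \eqref{dL} is at most
\[
C\int_{B'_{R}}\Big(\frac{|\pi X|}{(\ep^{1-\theta}+|x'|)^{2}}+\frac{|X|}{\ep^{1-\theta}+|x'|}\Big)dx'
\leq C\begin{cases}\ep^{\theta-1}|\pi X|+|\ln\ep||X|,&d=2,\\ |\ln\ep||X|,&d=3,\\ |X|,&d\geq4.\end{cases}
\]
This is integrable at $\ep=0$. Hence $\bL^{\ast}:=\lim_{\ep\to0}\bL_{\ep}$ exists, and
\begin{equation}\label{Lstar}
|(\bL_{\ep}-\bL^{\ast})X|\leq C\begin{cases}\ep^{\theta}|\pi X|+\ep|\ln\ep||X|,&d=2,\\ \ep|\ln\ep||X|,&d=3,\\ \ep|X|,&d\geq4.\end{cases}
\end{equation}
In particular $\bM_{\ep}+\bL^{\ast}=\bS_{\ep}+o(1)\geq c\,\bI$ for small $\ep$. Let $Z=X_{\ep}-(\bM_{\ep}+\bL^{\ast})^{-1}\cF[\varphi]$. By \eqref{SX},
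\begin{equation}\label{Z}
(\bM_{\ep}+\bL^{\ast})Z=(\bL^{\ast}-\bL_{\ep})X_{\ep}+O(\ep).
\end{equation}
If $d\geq3$, this gives $|Z|\leq C\ep|\ln\ep|\leq C\delta^{\gamma}$. So $|\cG[Z]|\leq C\delta^{\gamma-1}$, and \eqref{formB} follows from \eqref{grad}.

Let $d=2$. The upper left $2\times2$ block of $\bM_{\ep}$ is
\begin{equation}\label{block}
\int_{-R}^{R}\frac{\bA(\bar n)}{\delta}\,dx_{1}=\rho_{\ep}^{-1}\bA(e_{2})+O(|\ln\ep|).
\end{equation}
The other entries of $\bM_{\ep}$ converge as $\ep\to0$, because $|x_{1}|/h$ is integrable. Let $\bS$ be either $\bS_{\ep}$ or $\bM_{\ep}+\bL^{\ast}$. Using first $\bS\geq c\,\bI$ and then the first two rows of $\bS$, we find
\[
|X|+\ep^{-\theta}|\pi X|\leq C|\bS X|\qquad\text{for all }X\in\R^{3}.
\]
Hence $|\pi X_{\ep}|\leq C\ep^{\theta}$, and by \eqref{Lstar} the right side of \eqref{Z} is $O(\ep^{2\theta})$. It follows that $|Z|\leq C\ep^{2\theta}$ and $|\pi Z|\leq C\ep^{3\theta}$. Since $|x_{1}|\leq C\delta^{1-\theta}$ and $\theta<\gamma<2\theta$,
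\[
|\cG[Z]|+\delta^{\gamma-1}|\bP X_{\ep}|\leq C\big(\ep^{3\theta}\delta^{-1}+\ep^{2\theta}\delta^{-\theta}+\ep^{\theta}\delta^{\gamma-1}+\delta^{\gamma-\theta}\big)\leq C(1+\ep^{\theta}\delta^{\gamma-1}).
\]
With \eqref{grad}, this proves \eqref{formB}.

{\bf Step 2. Proof of (ii).}
If $d\geq3$, then $1/h$ is integrable. So $\bM_{\ep}\to\bM_{0}$, where $\bM_{0}$ is \eqref{defM} with $\delta=h$, and $\bS_{\ep}\to\bS^{\ast}:=\bM_{0}+\bL^{\ast}\geq c\,\bI$. If $d=2$, then by \eqref{block} and the sentence after it,
\begin{equation}\label{Sstar}
\bS_{\ep}\operatorname{diag}(\rho_{\ep},\rho_{\ep},1)\to\bS^{\ast}:=\begin{pmatrix}\bA(e_{2})&s^{\ast}\\0&s_{33}^{\ast}\end{pmatrix},\qquad s^{\ast}\in\R^{2},\quad s_{33}^{\ast}\geq c.
\end{equation}
In both cases $\bS^{\ast}$ is invertible, and (ii) follows from \eqref{SX}.

{\bf Step 3. Proof of (iii).}
Uniformly in $\Omega_{\ep}$ we have $\delta/\ep\to1$, $n\to e_{d}$, $\bar n\to e_{d}$ and $\rho_{\ep}^{-1}\bP X_{\ep}\to k$. Also $\ep/\rho_{\ep}\to0$. So \eqref{grad} gives
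\begin{equation}\label{lim}
\ep\rho_{\ep}^{-1}\nabla u\to k\otimes e_{d}\qquad\text{uniformly in }\Omega_{\ep}.
\end{equation}
Define
\begin{equation}\label{sharp}
\nabla^{\#}u:=\nabla u-\partial_{d}u\otimes n.
\end{equation}
Since $n_{d}=1$, the map $\Xi\mapsto\Xi-(\Xi e_{d})\otimes n$ annihilates $f\otimes\nabla\bar v$. Hence $|\nabla^{\#}u|\leq C|\nabla u-f\otimes\nabla\bar v|$ for every $f$. If \eqref{opt} fails, then along some sequence $\ep\to0$, for all $j<d$,
\begin{equation}\label{contra}
\partial_{j}u+(\partial_{j}h_{2}+\bar v\,\partial_{j}h)\,\partial_{d}u=o(\rho_{\ep}\ep^{\gamma-1})\qquad\text{uniformly in }\Omega_{\ep}.
\end{equation}
The functions $\ep^{-1-\gamma}h_{2}(\ep y')$ and $\ep^{-1-\gamma}h(\ep y')$ are bounded in $C^{1,\gamma}(B'_{1})$. Along a subsequence they converge in $C^{1}$ to functions $H_{2}$ and $H$, and
\begin{equation}\label{H}
H(0')=0,\qquad\nabla H(0')=0,\qquad H(y')\geq\tau_{1}|y'|^{1+\gamma}.
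\end{equation}
By \eqref{lim} and \eqref{contra},
\[
\ep^{1-\gamma}\rho_{\ep}^{-1}(\partial_{j}u)(\ep y)\to-\big(\partial_{j}H_{2}(y')+y_{d}\,\partial_{j}H(y')\big)k
\]
locally uniformly in $B'_{1}\times(0,1)$. The left side solves the Lam\'{e} system, so the limit is smooth. As $k\neq0$, comparing two values of $y_{d}$ shows that $\partial_{j}H$ is smooth for every $j<d$. Then $H=O(|y'|^{2})$ near $0'$, which contradicts \eqref{H}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
Again let $\|\varphi\|=1$. We use the identity $1/h-1/\delta=\ep/(h\delta)$.

(a) The $(3,3)$ entry of $\bM_{\ep}$ differs from its limit by at most $C\int\ep x_{1}^{2}/(h\delta)\leq C\ep/\rho_{\ep}\leq C\ep^{\theta}$. Also $|\bL_{\ep}-\bL^{\ast}|+|\pi X_{\ep}|\leq C\ep^{\theta}$. The third row of \eqref{SX} therefore reads $s_{33}^{\ast}X_{\ep}^{3}=\cF^{3}[\varphi]+O(\ep^{\theta})$, which is the first claim.

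For the second claim we may assume $\sigma\leq\gamma$. Put $\vartheta=\ep^{\sigma/(1+\gamma)}+\ep^{\theta}|\ln\ep|$. Replacing $h$ by $\tau|x_{1}|^{1+\gamma}$ changes $1/h$ and $1/\delta$ by factors $1+O(|x_{1}|^{\sigma})$. Since $\int|x_{1}|^{\sigma}/\delta\leq C\ep^{-\theta}\vartheta$, we get
\[
\rho_{\ep}^{-1}=\mathcal{M}_{\gamma,\tau}\,\ep^{-\theta}(1+O(\vartheta)).
\]
For $\alpha=1,2$, the $(\alpha,3)$ entry of $\bM_{\ep}$ differs from its limit by
\[
\int_{-R}^{R}\frac{\ep}{h\delta}\big(c_{\alpha}x_{1}+O(|x_{1}|^{1+\gamma})\big)\,dx_{1},
\]
with a constant $c_{\alpha}$. After the same replacement the odd term integrates to zero. What remains is at most $C\ep\int|x_{1}|^{\sigma-\gamma}/\delta\leq C\ep^{(1+\sigma-\gamma)/(1+\gamma)}\leq C\vartheta$. Together with \eqref{Lstar} and \eqref{block}, this shows that the error in \eqref{Sstar} is $O(\vartheta)$. The claim now follows from \eqref{SX}.

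(b) Polar coordinates give $\int_{B'_{t}}\ep/(h\delta)\simeq r_{\ep}$ for each fixed $0<t\leq R$. By \eqref{SX} and \eqref{Lstar},
\[
\bS^{\ast}(X_{\ep}-\cK[\varphi])=(\bM_{0}-\bM_{\ep})X_{\ep}+O(t_{\ep}),\qquad\bM_{0}-\bM_{\ep}=\int_{B'_{R}}\frac{\ep\,\bP^{T}\bA(\bar n)\bP}{h\delta}\,dx',
\]
where $t_{\ep}=\ep|\ln\ep|$ if $d=3$ and $t_{\ep}=\ep$ if $d\geq4$. As $t_{\ep}\leq Cr_{\ep}$, the upper bound follows. If $d\leq3+2\gamma$, then $t_{\ep}=o(r_{\ep})$. If moreover $k\neq0$, then $|\bP X_{\ep}|\geq|k|/2$ on a fixed ball $B'_{t}$ for small $\ep$. Hence $(\bM_{0}-\bM_{\ep})X_{\ep}\cdot X_{\ep}\geq c_{\varphi}r_{\ep}$, which gives the lower bound.
\end{proof}

\section{Proof of Theorem \ref{thmC}}\label{sec4}

Define $N\times N$ matrices $\bE_{\ep},\bB_{\ep},\bD_{\ep}$ and vectors $b^{1}_{\ep},b^{2}_{\ep}$ by
\begin{gather*}
\bE_{\ep}X\cdot\tilde X=\cE(v_{X},v_{\tilde X}),\qquad\bB_{\ep}Y\cdot X=\cE(v_{X},w_{Y}),\qquad\bD_{\ep}Y\cdot\tilde Y=\cE(w_{Y},w_{\tilde Y}),\\
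b^{1}_{\ep}\cdot X=-\cE(v_{\varphi},v_{X}),\qquad b^{2}_{\ep}\cdot Y=-\cE(v_{\varphi},w_{Y}).
\end{gather*}
By \eqref{dec}, the equations $\cE(u,W_{X,Y})=0$ take the form
\begin{equation}\label{system}
\begin{pmatrix}\bE_{\ep}&\bB_{\ep}\\ \bB_{\ep}^{T}&\bD_{\ep}\end{pmatrix}\begin{pmatrix}X_{\ep}\\Y_{\ep}\end{pmatrix}=\begin{pmatrix}b^{1}_{\ep}\\b^{2}_{\ep}\end{pmatrix}.
\end{equation}
We first differentiate these coefficients in $\ep$. Let $\langle f\rangle(x')$ denote the mean of $f$ over the vertical segment of $\Omega_{R}$ above $x'$, and let $\nabla^{\#}$ be as in \eqref{sharp}.

\begin{lemma}\label{hadamard}
Let $v=v[X,g]$ and $\tilde v=v[\tilde X,\tilde g]$, with data independent of $\ep$. Then $\cE(v,\tilde v)$ is a differentiable function of $\ep$, and
\begin{align}
\frac{d}{d\ep}\cE(v,\tilde v)={}&\int_{B'_{R}}\big\langle(\bC\nabla^{\#}v,\nabla^{\#}\tilde v)-\bA(n)\partial_{d}v\cdot\partial_{d}\tilde v\big\rangle\,dx'\notag\\
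&+O(1)(|X|+\|g\|)(|\tilde X|+\|\tilde g\|).\label{dE}
\end{align}
\end{lemma}

\begin{proof}
Fix $\ep$. In this paragraph the constants may depend on $\ep$ and on the data. For small $|\eta|$, the map $T(x)=x+\eta\bar v(x)e_{d}$ is a bi-Lipschitz homeomorphism of $\R^{d}$. It translates $D_{1}$ by $\eta e_{d}$ and fixes $D_{2}$ and $\R^{d}\setminus D$. So it maps $\Omega$ onto the corresponding domain for $\ep+\eta$. The energy form of that domain pulls back to
\[
\cE_{\eta}(v,\tilde v)=\int_{\Omega}\Big(\bC\big(\nabla v-\tfrac{\eta}{J}\partial_{d}v\otimes\nabla\bar v\big),\nabla\tilde v-\tfrac{\eta}{J}\partial_{d}\tilde v\otimes\nabla\bar v\Big)J\,dx,\qquad J=1+\eta\,\partial_{d}\bar v.
\]
As bounded forms on $H^{1}(\Omega)$, $\cE_{\eta}=\cE+\eta\dot{\cE}+O(\eta^{2})$, where
\[
\dot{\cE}(v,\tilde v)=\int_{\Omega}\Big[\partial_{d}\bar v\,(\bC\nabla v,\nabla\tilde v)-(\bC(\partial_{d}v\otimes\nabla\bar v),\nabla\tilde v)-(\bC\nabla v,\partial_{d}\tilde v\otimes\nabla\bar v)\Big]dx.
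\]
Let $v_{\eta},\tilde v_{\eta}$ be the solutions for $\ep+\eta$, composed with $T$. The data in \eqref{bvp} move with $D_{1}$, so $v_{\eta}-v$ and $\tilde v_{\eta}-\tilde v$ belong to $H^{1}_{0}(\Omega)$. Moreover $\cE_{\eta}(v_{\eta},\cdot)$ and $\cE(v,\cdot)$ vanish on $H^{1}_{0}(\Omega)$. Hence
\[
\cE_{\eta}(v_{\eta}-v,v_{\eta}-v)=(\cE-\cE_{\eta})(v,v_{\eta}-v).
\]
By Korn's inequality $\|v_{\eta}-v\|_{H^{1}}=O(\eta)$, and the same holds for $\tilde v$. Consequently
\[
\cE_{\eta}(v_{\eta},\tilde v_{\eta})=\cE_{\eta}(v,\tilde v)-\cE_{\eta}(v_{\eta}-v,\tilde v_{\eta}-\tilde v)=\cE(v,\tilde v)+\eta\dot{\cE}(v,\tilde v)+O(\eta^{2}).
\]
So the derivative exists and equals $\dot{\cE}(v,\tilde v)$.

By \eqref{vbar} and \eqref{L2}, the part of $\dot{\cE}(v,\tilde v)$ coming from $\Omega\setminus\Omega_{R}$ is the error term in \eqref{dE}, with a constant independent of $\ep$. In $\Omega_{R}$ we have $\nabla\bar v=n/\delta$ and $\partial_{d}\bar v=1/\delta$. Completing the square, we see that the integrand there is $\delta^{-1}[(\bC\nabla^{\#}v,\nabla^{\#}\tilde v)-\bA(n)\partial_{d}v\cdot\partial_{d}\tilde v]$. Integration in $x_{d}$ gives \eqref{dE}.
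\end{proof}

\begin{lemma}\label{coef}
{\rm(i)} The matrices $\bB_{\ep},\bD_{\ep}$ and their derivatives in $\ep$ are $O(1)$. The vectors $b_{\ep}^{1},b_{\ep}^{2}$ and their derivatives in $\ep$ are $O(\|\varphi\|)$.

{\rm(ii)} Estimate \eqref{dL} holds with $\bE_{\ep}-\bM_{\ep}$ in place of $\bL_{\ep}$.
\end{lemma}

\begin{proof}
(i) Each entry has the form $\pm\cE(v,\tilde v)$ with $v=v[0,g]$ and $\tilde v=v[\tilde X,\tilde g]$. By \eqref{pt}, in $\Omega_{R}$,
\[
|\nabla v|\leq C\delta\|g\|,\qquad|\nabla\tilde v|\leq C\delta^{-1}(|\tilde X|+\|\tilde g\|).
\]
The product is bounded, so the claim follows from \eqref{L2} and \eqref{dE}.

(ii) Put $k_{X}=\delta^{\theta-1}|\bP X|+|X|$ and $p=(\nabla h,0)$. Then $n=\bar n-(\bar v-\frac12)p$ and $|p|\leq C\delta^{\theta}$. As $\bA$ is quadratic and $\bar v$ is linear in $x_{d}$,
\begin{equation}\label{avg}
\bA(n)=\bA(\bar n)+O(\delta^{\theta}),\qquad\langle\bA(n)\rangle=\bA(\bar n)+\tfrac{1}{12}\bA(p)=\bA(\bar n)+O(\delta^{2\theta}).
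\end{equation}
By \eqref{pt}, $\nabla v_{X}=\delta^{-1}\bP X\otimes n+O(k_{X})$. Thus
\[
\partial_{d}v_{X}=\delta^{-1}\bP X+f_{X},\qquad|f_{X}|+|\nabla^{\#}v_{X}|\leq Ck_{X}.
\]
The values of $v_{X}$ at the two ends of the vertical segment are $0$ and $\bP X$, so $\langle f_{X}\rangle=0$. Therefore
\[
\langle\bA(n)f_{X}\rangle=\langle(\bA(n)-\bA(\bar n))f_{X}\rangle=O(\delta^{\theta}k_{X}).
\]
The same holds for $\tilde X$. Expanding the product and using \eqref{avg}, we obtain
\[
\langle\bA(n)\partial_{d}v_{X}\cdot\partial_{d}v_{\tilde X}\rangle=\delta^{-2}\bA(\bar n)\bP X\cdot\bP\tilde X+O(k_{X}k_{\tilde X}).
\]
Since $\bar n$ and $\bP$ do not depend on $\ep$, the integral of the first term on the right is $-\frac{d}{d\ep}\bM_{\ep}X\cdot\tilde X$. So \eqref{dE} gives
\[
\Big|\frac{d}{d\ep}(\bE_{\ep}-\bM_{\ep})X\cdot\tilde X\Big|\leq C\int_{B'_{R}}k_{X}k_{\tilde X}\,dx'.
\]
It remains to note that $k_{\tilde X}\leq C\delta^{\theta-1}|\tilde X|$.
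\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
{\bf Step 1. Proofs of (a) and (b).}
Let $W=W_{X,Y}$ be given by \eqref{W}. The quadratic form of the matrix in \eqref{system} at $(X,Y)$ is $\cE(W,W)$. Since $e(W)=0$ in the inclusions, Korn's inequality in $D$ gives $\cE(W,W)\geq c\|W\|_{H^{1}(D)}^{2}$. The restrictions of $W$ to $D_{2}$ and $D_{1}$ control $|Y|$ and $|X|$. By the Cauchy--Schwarz inequality on vertical segments,
\[
\int_{\Omega_{R}}|\partial_{d}(W-\psi_{Y})|^{2}\,dx\geq\int_{B'_{R}}\frac{|\bP X|^{2}}{\delta}\,dx'.
\]
Hence
\begin{equation}\label{coer}
\cE(W,W)\geq c\big(|X|^{2}+|Y|^{2}+\bM_{\ep}X\cdot X\big).
\end{equation}
With \eqref{system} and Lemma \ref{coef}(i), this gives $|X_{\ep}|+|Y_{\ep}|\leq C\|\varphi\|$ and $\bD_{\ep}\geq c\,\bI$. Eliminating $Y_{\ep}$ from \eqref{system}, we get $\bS_{\ep}X_{\ep}=\cF_{\ep}[\varphi]$, where
\[
\bS_{\ep}:=\bE_{\ep}-\bB_{\ep}\bD_{\ep}^{-1}\bB_{\ep}^{T},\qquad\cF_{\ep}[\varphi]:=b^{1}_{\ep}-\bB_{\ep}\bD_{\ep}^{-1}b^{2}_{\ep}.
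\]
Taking $Y=-\bD_{\ep}^{-1}\bB_{\ep}^{T}X$ in \eqref{coer} shows that $\bS_{\ep}\geq c\,\bM_{\ep}$. By Lemma \ref{coef}(i), $|\frac{d}{d\ep}\cF_{\ep}[\varphi]|\leq C\|\varphi\|$. So $\cF:=\lim_{\ep\to0}\cF_{\ep}$ exists, is bounded and linear, and satisfies \eqref{SX}. Likewise $\bB_{\ep}\bD_{\ep}^{-1}\bB_{\ep}^{T}$ has a bounded derivative, so (b) follows from Lemma \ref{coef}(ii).

{\bf Step 2. Proof of (c).}
Shrink $B$ so that it has positive distance from $D_{1}^{\ast}\cup D_{2}$. Suppose that $\cF[\varphi]\cdot X=0$ for all $\varphi\in C_{c}^{\infty}(B;\R^{d})$. We have to show that $X=0$.

Let $Y(\ep)=-\bD_{\ep}^{-1}\bB_{\ep}^{T}X$, and let $W^{\ep}$ be $W_{X,Y(\ep)}$ extended by zero outside $D$. For $\varphi$ as above, $v_{\varphi}-\varphi\in H^{1}_{0}(\Omega)$. Hence
\begin{equation}\label{recip}
\cF_{\ep}[\varphi]\cdot X=-\cE(v_{\varphi},W^{\ep})=-\int_{B}(\bC\nabla W^{\ep},\nabla\varphi)\,dx.
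\end{equation}
Put $\Gamma=\overline{D_{1}^{\ast}}\cap\overline{D_{2}}$ and $\Omega^{\ast}=D\setminus\overline{D_{1}^{\ast}\cup D_{2}}$. Outside any neighborhood of $\Gamma$, the function $\bar\delta$ is bounded below uniformly in $\ep$. The vectors $Y(\ep)$ are bounded, so by \eqref{L2} the family $W^{\ep}$ is bounded in $H^{1}_{\rm loc}(\R^{d}\setminus\Gamma)$. Along a subsequence, $Y(\ep)\to Y$ and $W^{\ep}\rightharpoonup W$ in this space. The limit satisfies $\cL W=0$ in $\Omega^{\ast}$, and
\[
W=\psi_{X+Y}\ \text{ in }D_{1}^{\ast},\qquad W=\psi_{Y}\ \text{ in }D_{2},\qquad W=0\ \text{ outside }D.
\]
Passing to the limit in \eqref{recip} shows that $\cL W=0$ in the whole ball $B$. Since $W$ vanishes in $B\setminus\overline{D}$, analyticity gives $W=0$ in $B$. It then gives $W=0$ in a component $V$ of $\Omega^{\ast}$ that meets $B$.

The boundary of $V$ contains a point of $\partial D_{2}\setminus\Gamma$. Otherwise $\partial V\subset\partial D\cup\partial D_{1}^{\ast}$, so $V$ would be open and closed in $D\setminus\overline{D_{1}^{\ast}}$. By (\textbf{G3}) it would equal this set, which is impossible because this set contains $D_{2}$. Near such a point, $V$ occupies one side of $\partial D_{2}$. Comparing the traces of $W$ from both sides, we find that $\psi_{Y}$ vanishes on an open piece of $\partial D_{2}$. The zero set of a nonzero rigid displacement is empty or has codimension at least two, so $Y=0$. Exchanging the roles of the inclusions gives $X+Y=0$. Therefore $X=0$.
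\end{proof}

\section{An example of two inclusions with contact of infinite order}\label{sec5}

We end with a gap that follows no power law. Suppose that
\begin{equation}\label{flat}
h_{1}(x')=0,\qquad h_{2}(x')=-e^{-1/|x'|}\qquad\text{in }B'_{2R}.
\end{equation}
The inclusions touch at a single point, so Theorem \ref{thmA}(i) gives blow-up whenever $\cF[\varphi]\neq0$. The rate is logarithmic.

\begin{example}\label{ex}
Assume {\rm(\textbf{G1})--(\textbf{G3})} with $\gamma>1/5$, and \eqref{flat}. Then for small $\ep$,
\[
\|\nabla u\|_{L^{\infty}(\Omega_{R})}\leq C|\ln\ep|^{d}\|\varphi\|.
\]
For every $\varphi$ outside a closed hyperplane of $H^{1/2}(\partial D;\R^{d})$, we also have $\|\nabla u\|_{L^{\infty}(\Omega_{R})}\geq c_{\varphi}|\ln\ep|^{d}$ for small $\ep$.
\end{example}

\begin{proof}
Let $\|\varphi\|=1$ and $r=1/|\ln\ep|$. Then $\ep\leq\delta\leq2\ep$ for $|x'|\leq r$, and $\delta\geq\sqrt{\ep}$ for $|x'|\geq2r$. Hence $\int_{B'_{R}}|x'|^{j}/\delta\simeq r^{d-1+j}/\ep$ for $j=0,2$.

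For $\psi_{X}=a+Bx$ put $|X|_{r}=|a|+r|B|$. The function $\delta$ is radial, and the antisymmetric matrix $B$ is determined by its first $d-1$ columns. Therefore
\[
\bM_{\ep}X\cdot X\simeq\ep^{-1}r^{d-1}|X|_{r}^{2},\qquad\sup_{|x'|\leq r}|\bP X|\simeq|X|_{r}.
\]
By \eqref{MX}, $\bM_{\ep}X_{\ep}\cdot X_{\ep}\leq C|X_{\ep}|\leq C|X_{\ep}|_{r}/r$, and so $|X_{\ep}|_{r}\leq C\ep r^{-d}$. Thus $|\bP X_{\ep}|/\delta$ is at most $Cr^{-d}$ for $|x'|\leq2r$, and at most $C\sqrt{\ep}\,r^{-d-1}\leq C$ elsewhere. The upper bound follows from \eqref{two}.

Let $\mathbf{e}$ be the last coordinate vector of $\R^{N}$. It corresponds to a rotation, so $|\mathbf{e}|_{r}\simeq r$. By Theorem \ref{thmA}(ii), the equation $\bT^{\ast}\cF[\varphi]\cdot\mathbf{e}=0$ defines a closed hyperplane. For $\varphi$ outside it, \eqref{MX} and the Cauchy--Schwarz inequality for $\bM_{\ep}$ give
\[
c_{\varphi}\leq|\bM_{\ep}X_{\ep}\cdot\mathbf{e}|\leq C\ep^{-1}r^{d}|X_{\ep}|_{r}
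\]
for small $\ep$. Hence $\sup_{|x'|\leq r}|\bP X_{\ep}|/\delta\geq c_{\varphi}r^{-d}/C$, and \eqref{two} gives the lower bound.
\end{proof}

\end{document}
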